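# Poset associative operads beyond forests: realization, Koszulity, and Koszul duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giraudo attached a binary quadratic nonsymmetric operad $\mathsf{As}(Q)$ to each finite poset $Q$. He realized it on trees and proved it Koszul when $Q$ is a forest, and he showed that $\mathsf{As}(Q)^!\simeq\mathsf{As}(Q^\perp)$ when $Q$ is a thin forest. We settle the three corresponding questions for all finite posets. First, $\mathsf{As}(Q)$ always has a realization on Schröder trees labeled by connected order filters. This describes its free algebras and shows that its Hilbert series is algebraic. Second, $\mathsf{As}(Q)$ is Koszul if and only if $Q$ is a forest. Third, $\mathsf{As}(Q)^!\simeq\mathsf{As}(P)$ if and only if $Q$ is a thin forest and $P\simeq Q^\perp$. We also determine when two posets give isomorphic operads.

## Introduction

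An algebra over the operad $\mathsf{As}(Q)$ carries one associative product for each element of a finite poset $Q$. When two comparable products are composed, the smaller one absorbs the greater. These operads were introduced by Giraudo [Gir16] and are the subject of Chapter 6 of his habilitation thesis [Gir17]. The main result there is a duality theorem: if $Q$ is a thin forest, the Koszul dual of $\mathsf{As}(Q)$ is $\mathsf{As}(Q^\perp)$ for another thin forest $Q^\perp$.

Giraudo's description of $\mathsf{As}(Q)$ rests on a rewrite rule which, as he observes, stops being confluent when two incomparable elements have a common upper bound. Two problems are accordingly left open at the end of that chapter: to describe the free algebras for an arbitrary poset, and to find a necessary condition for Koszulity. We know of no later work solving either. Other families of operads with several products are studied by Foissy [Foi21], and the Koszul symmetric set-operads on one binary generator are classified by Laubie [Lau25].

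We solve both problems and turn the duality theorem into a classification.

| Question | In [Gir16, Gir17] | Here |
|---|---|---|
| Realization, free algebras, Hilbert series | forests | all posets (Theorem 2.3.1, Proposition 2.3.2) |
| $\mathsf{As}(Q)$ is Koszul | if $Q$ is a forest | if and only if (Theorem 3.2.2) |
| $\mathsf{As}(P)\simeq\mathsf{As}(Q)$ | not considered | exact criterion (Theorem 4.1.2) |
| $\mathsf{As}(Q)^!\simeq\mathsf{As}(P)$ | if $Q$ is a thin forest and $P\simeq Q^\perp$ | if and only if (Theorem 4.2.2) |

Outside forests, a single pair of adjacent comparable products lets incomparable products around it be permuted and rebracketed. This effect spreads through an expression. We determine how far it spreads, and we prove that the affected part remembers only its arity and the order filter generated by its labels.

Section 1 collects the definitions and the known results that we use. Section 2 constructs the realization, which Section 3 applies to the bar complex. Section 4 treats isomorphisms and Koszul duality.

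*Note.* Posets are finite and operads are nonsymmetric. As in [Gir17], the ground field $\mathbb K$ has characteristic zero.

## 1. Poset associative operads

We recall the construction and translate it into the language of polygons.

### 1.1. Presentation and triangulations

The operad $\mathsf{As}(Q)$ is generated by binary elements $\star_a$, $a\in Q$. Set $\tau_a:=\star_a\circ_1\star_a$. The relations are
$$\star_a\circ_i\star_b=\tau_{\min(a,b)}\qquad(a,b\text{ comparable},\ i\in\{1,2\}).\tag{1}$$
Thus $\mathsf{As}(Q)(3)$ has a basis formed by the $\tau_a$ and by the $\star_a\circ_i\star_b$ with $a,b$ incomparable.

A *triangulation of degree $k$* is a convex polygon with $k+2$ vertices, cut by diagonals into $k$ triangles labeled by elements of $Q$. Once a side is chosen as the root, triangulations correspond by planar duality to syntax trees on the $\star_a$. The *ear at a vertex $v$* is the triangle with vertices $v-1,v,v+1$.

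A *move* selects two adjacent triangles with comparable labels. It cuts their union along either diagonal and gives the two resulting triangles any comparable labels with the same minimum as before. Triangulations joined by a sequence of moves are *equivalent*. By (1), the equivalence classes of degree $k$ form a basis of $\mathsf{As}(Q)(k+1)$. Moves do not depend on the choice of the root side.

### 1.2. Forests and Koszul duals

Let $\Lambda$ be the poset $\{a,b,c\}$ in which $a<b$, $c<b$, and $a,c$ are incomparable. A *forest* is a poset with no induced subposet isomorphic to $\Lambda$. A forest is *thin* if it has no induced subposet which is a disjoint union of two $2$-element chains.

The Koszul dual $\mathcal O^!$ of a binary quadratic operad $\mathcal O$ is presented by the annihilator of the relations of $\mathcal O$. The scalar product makes distinct monomials $x\circ_i y$ in the generators orthogonal, and gives them square $1$ for $i=1$ and $-1$ for $i=2$. An isomorphism $\mathcal O^!\simeq\mathcal P$ yields an isomorphism $\mathcal P^!\simeq\mathcal O$.

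**Theorem 1.2.1** (Giraudo [Gir16], [Gir17, Chapter 6]). *Let $Q$ be a forest.*

1. *The operad $\mathsf{As}(Q)$ is Koszul.*
2. *The operad $\mathsf{As}(Q)^!$ is presented by binary generators $y_a$, $a\in Q$, and the relations $y_a\circ_1y_a=y_a\circ_2y_a$ for all $a$, and $y_a\circ_iy_b=0$ for incomparable $a,b$.*
3. *If $Q$ is thin, there is a thin forest $Q^\perp$ whose comparability graph is the complement of that of $Q$, and $\mathsf{As}(Q)^!\simeq\mathsf{As}(Q^\perp)$.*

## 2. A realization for all posets

In this section $Q$ is arbitrary. We define an operad on labeled Schröder trees and identify it with $\mathsf{As}(Q)$.

### 2.1. Filter trees

#### Blocks

A *filter* is a nonempty upward closed subset of $Q$. We write $\uparrow S$ for the filter generated by an element, set, multiset, or word $S$, and $\mu(F)$ for the number of minimal elements of a filter $F$. A filter is *connected* if its comparability graph is connected. Two elements of $Q$ are *linked* if they have a common upper bound.

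Elements of disjoint filters are incomparable. Hence the union of two connected filters is connected exactly when they meet, and $\uparrow S$ is connected exactly when $S$ is connected for the relation of being linked.

A *block* is a pair $(F,k)$, where $F$ is a connected filter, $k\ge1$, and
$$\mu(F)\le\max(1,k-1).$$
Two blocks $(F,k)$ and $(G,l)$ *merge* if $(F\cup G,k+l)$ is a block.

**Lemma 2.1.1.** *If $k=l=1$, the blocks $(F,k)$ and $(G,l)$ merge if and only if one of $F,G$ contains the other. If $k+l\ge3$, they merge if and only if $F\cap G\ne\emptyset$.*

*Proof.* In the first case $F$ and $G$ are principal, and their union is principal exactly when they are nested. In the second case we may assume $k\ge2$. Then $\mu(F\cup G)\le(k-1)+l$, so the only condition left is connectedness. ∎

#### Contraction

A *Schröder tree* is a planar rooted tree whose internal nodes have at least two children. A *filter tree* is a Schröder tree in which every internal node, say with $k+1$ children, is labeled by a filter $F$ such that $(F,k)$ is a block.

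If the blocks of two adjacent nodes merge, we may *contract* the edge between them and label the new node by the union of their labels. A filter tree is *reduced* if no contraction is possible.

**Lemma 2.1.2.** *Every filter tree $\mathfrak t$ contracts to a unique reduced tree $\mathrm{red}(\mathfrak t)$.*

*Proof.* Contractions decrease the number of nodes, so the process terminates. Suppose that two distinct edges $e,f$ can be contracted. We claim that $f$ can still be contracted after $e$.

This is clear if they share no node. Otherwise, contracting $e$ replaces one end of $f$ by a node having at least three children and a label containing the old one. The labels at the ends of $f$ still meet, and Lemma 2.1.1 applies.

Both orders of contraction give the same tree. Uniqueness follows from the diamond lemma [New42]. ∎

A contraction remains possible after grafting. Therefore, grafting followed by reduction defines an operad $\mathsf{FSchr}(Q)$ on the linear span of the reduced filter trees. Its unit is the leaf.

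### 2.2. Contractible triangulations

Replacing each label $a$ by $\uparrow a$ identifies triangulations with binary filter trees. A triangulation is *contractible* if its reduced form is a corolla, that is, has one internal node. The label of this node is the *filter of the triangulation*, namely the filter generated by all its labels.

Looking at the last contraction, we see that a triangulation of degree at least $2$ is contractible exactly when some diagonal cuts it into two contractible triangulations whose blocks merge.

#### Linked words

A nonempty word $u=u_1\cdots u_j$ on $Q$ is *linked* if every letter after the first is linked to an earlier letter. A *shelling* of a triangulation of degree $j+1$ is an ordering $T_0,\dots,T_j$ of its triangles in which every triangle after the first is adjacent to an earlier one. A shelling can start at any triangle.

The triangulation *spells* a linked word $u$ if, for some shelling, $T_0$ has label $u_1$ and $T_i$ has label $u_i$ for $1\le i\le j$. The first letter is thus used twice.

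**Lemma 2.2.1.** *A triangulation spelling a linked word $u$ is contractible, with filter $\uparrow u$. If $(F,k)$ is a block with $k\ge2$ and $g$ is minimal in $F$, there is a linked word of length $k-1$ which begins with $g$ and generates $F$.*

*Proof.* By Lemma 2.1.1, we can merge $T_0$ with $T_1$ and then absorb $T_2,\dots,T_j$ in turn.

For the second statement, list the minimal elements of $F$ as a linked word starting at $g$. This is possible because $F$ is connected. The word has at most $k-1$ letters, and we complete it with copies of $g$. ∎

#### Connectedness under moves

**Proposition 2.2.2.** *Two contractible triangulations of the same polygon with the same filter are equivalent.*

*Proof.* We use induction on the degree $k$. The case $k=1$ is trivial, and the case $k=2$ is the definition of a move.

Let $k=3$, and index the vertices by $\mathbb Z/5\mathbb Z$. For linked elements $a,c$, let $E(v;c,a)$ be the class of the triangulations having an ear at $v$ labeled $c$ and two other triangles labeled $a$. Every contractible triangulation belongs to such a class, with $\uparrow\{a,c\}$ equal to its filter.

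Choose $b\ge a,c$. Consider the triangulation with an ear $c$ at $v$, an ear $a$ at $v+2$, and a middle triangle $b$. One move changes the middle label into $a$, and another changes it into $c$. Applying this observation twice gives
$$E(v;c,a)=E(v+2;a,c)=E(v+4;c,a).$$
Hence the class is independent of $v$ and symmetric in $a,c$. If $a,c$ are incomparable, the filter determines $\{a,c\}$. If $a\le c$, one move gives $E(v;c,a)=E(v;a,a)$. This proves the case $k=3$.

Now let $k\ge4$, and fix the polygon and the filter $F$.

*Step 1. Every contractible triangulation is equivalent to one spelling a linked word.*

Cut it into two contractible parts with blocks $(G,p)$ and $(H,q)$, where $p\ge q$ and $G\cap H\ne\emptyset$. Then $p\ge2$. By induction and Lemma 2.2.1, we may assume that the first part spells a linked word $u$. Choose $h$ minimal in $H$ such that $\uparrow h$ meets $G$. Then $h$ is linked to a letter of $u$.

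If $q=1$, the whole triangulation spells $uh$. If $q\ge2$, we may similarly assume that the second part spells a linked word $u'$ beginning with $h$, along a shelling that starts at the cutting diagonal. The whole triangulation then spells $uhu'$.

*Step 2. All triangulations spelling a given linked word $u$ of length $k-1$ lie in one class $[u]$. Moreover, for linked words $zc$ and $z'c$ of that length, where $c$ is a letter,*
$$\uparrow z=\uparrow z'\quad\Longrightarrow\quad[zc]=[z'c].\tag{2}$$

Fix $c$ and $G=\uparrow z$. The last triangle of a shelling is an ear. So a triangulation spelling $zc$ consists of an ear labeled $c$, at some vertex $v$, and a contractible triangulation with block $(G,k-1)$. By induction, all triangulations of this form with a given $v$ lie in one class $E(v)$. It suffices to prove $E(v)=E(v+1)$.

Choose $g$ minimal in $G$ and linked to $c$. Choose a linked word $z''$ of length $k-2$ which begins with $g$ and generates $G$. The class $E(v)$ has a representative in which the complement of the ear spells $z''$, with $T_0$ and $T_1$ filling the quadrilateral $v-1,v+1,v+2,v+3$. Both of these triangles have label $g$.

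Apply the case $k=3$ to the pentagon $v-1,\dots,v+3$. We obtain an ear $c$ at $v+1$ and two triangles $g$ filling the quadrilateral $v-1,v,v+2,v+3$. The rest of the polygon is unchanged, and is still attached along the diagonal $\{v-1,v+3\}$. The complement of the new ear therefore spells $z''$. Thus $E(v)=E(v+1)$.

*Step 3. The class $[u]$ depends only on the multiset of letters of $u$.*

First, exchanging two consecutive letters preserves the class, provided both words are linked. If the last letter is not involved, this follows from (2). Otherwise the two words are $zcd$ and $zdc$, with $z$ nonempty. Put ears labeled $c$ and $d$ at two nonadjacent vertices, and let their complement spell $z$. This triangulation spells both words.

Now regard the occurrences of letters in $u$ as the vertices of a graph, adjacent when linked. This graph is connected. The linked rearrangements of $u$ are the orderings in which every vertex but the first has an earlier neighbor. A standard exchange argument connects any two such orderings.

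If they start at the same vertex, let $x$ be the vertex that follows their longest common prefix in the second ordering. It has a neighbor in this prefix. We can therefore move $x$ leftwards in the first ordering until the common prefix becomes longer, and repeat. To change the starting vertex $x$ into a neighbor $y$, pass to an ordering beginning with $xy$ and exchange these two vertices. By connectedness, every starting vertex can be reached.

*Step 4. The class depends only on $F$.*

Since $F$ is connected, every multiset $M$ of $k-1$ elements generating $F$ can be ordered as a linked word. By Step 3, it defines a class $[M]$.

Suppose that two occurrences in $M$ have values $a\le b$. Order $M$ as a linked word $abz$, where $z$ is nonempty because $k\ge4$. Every element linked to $b$ is linked to $a$, so $aaz$ is also linked. By (2), $[abz]=[aaz]$. Thus replacing $b$ by $a$ preserves $[M]$.

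Now $M$ consists of one copy of each minimal element of $F$, together with some extra elements. By the previous paragraph, an extra element can be replaced by any minimal element of $F$ below it, and conversely. We may therefore assume that all extra elements are minimal. An extra copy of a minimal element can then be replaced by any minimal element linked to it, by passing through a common upper bound. As $F$ is connected, all extra elements can be changed into one fixed minimal element. Hence $[M]$ depends only on $F$, and Step 1 completes the proof. ∎

### 2.3. Realization, free algebras, and dimensions

**Theorem 2.3.1.** *For every poset $Q$, sending $\star_a$ to the binary corolla labeled $\uparrow a$ defines an isomorphism $\mathsf{As}(Q)\simeq\mathsf{FSchr}(Q)$.*

*Proof.* The map $\mathrm{red}$ is a morphism from the free operad on the $\star_a$ to $\mathsf{FSchr}(Q)$. Both sides of (1) reduce to the ternary corolla labeled $\uparrow\min(a,b)$, so it factors through $\mathsf{As}(Q)$.

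Every corolla is the reduced form of a triangulation, by Lemma 2.2.1. Grafting these triangulations shows that every reduced tree is in the image.

Suppose that two syntax trees have the same reduced form $\mathfrak r$. Each is obtained from $\mathfrak r$ by substituting, at every internal node, a contractible triangulation having the block of that node. Proposition 2.2.2, applied at each node, shows that the two syntax trees are equivalent. The morphism is therefore a bijection on bases. ∎

The free $\mathsf{As}(Q)$-algebra on a set $X$ consequently has as a basis the reduced filter trees with leaves labeled by $X$. To compute $\mathfrak s\star_a\mathfrak t$, attach $\mathfrak s$ and $\mathfrak t$ to a new root labeled $\uparrow a$, and reduce. This solves the first open problem.

In a forest, connected filters are principal, and two of them meet only when they are nested. We then recover Giraudo's alternating Schröder trees. In general, the union of filters used on labels is the multiplication of monomials in his antichain algebra [Gir17, Chapter 6].

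**Proposition 2.3.2.** *For every poset $Q$, the Hilbert series of $\mathsf{As}(Q)$ is algebraic. It equals $t+\sum_aB_a+\sum_FC_F$, where*
$$B_a=\Big(t+\sum_{b\text{ incomparable to }a}B_b+\sum_{G\cap\uparrow a=\emptyset}C_G\Big)^2,$$
$$C_F=\frac{X_F^{\mu(F)+2}}{1-X_F},\qquad X_F:=t+\sum_{\uparrow b\cap F=\emptyset}B_b+\sum_{G\cap F=\emptyset}C_G.$$
*Here $a,b$ range over $Q$, and $F,G$ range over its connected filters.*

*Proof.* Count reduced trees by their leaves. Let $B_a$ count those with a binary root labeled $\uparrow a$, and let $C_F$ count those with a nonbinary root labeled $F$. A root of the second kind can have any number of children from $\mu(F)+2$ on. Lemma 2.1.1 determines the permitted children and gives the equations.

Write the equation for $C_F$ as $C_F=X_F^{\mu(F)+2}+X_FC_F$ and substitute the value of $X_F$. We obtain a polynomial system whose right-hand sides have only terms of degree at least $2$. Such a system is proper, so its solution without constant terms is algebraic [Sta99, Section 6.6]. ∎

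#### Example

The poset $\Lambda$ has four filters, namely $\uparrow a$, $\uparrow b$, $\uparrow c$, and $\Lambda$. All are connected and contain $b$. A reduced tree is therefore either a corolla or an *alternating tree*, by which we mean a binary tree with at least two internal nodes whose labels alternate between $\uparrow a$ and $\uparrow c$. The label $\Lambda$ occurs from arity $4$ on. Thus
$$\dim\mathsf{As}(\Lambda)(n)=3,\ 7,\ 14,\ 32\qquad\text{for }n=2,3,4,5,\tag{3}$$
and $\dim\mathsf{As}(\Lambda)(n)=4+\frac2n\binom{2n-2}{n-1}$ for all $n\ge4$.

## 3. Koszulity

We find an obstruction to Koszulity for $\Lambda$ and transfer it to every poset containing $\Lambda$.

### 3.1. The bar complex of the smallest nonforest

Let $\mathcal O$ be a binary quadratic operad. In degree $j$, its bar complex $\mathrm B(\mathcal O)(n)$ is spanned by the Schröder trees with $n$ leaves and $j$ internal nodes, each node being decorated by a basis element of $\mathcal O$ of the corresponding arity. The differential is a signed sum of compositions along internal edges.

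This construction is functorial. The operad $\mathcal O$ is Koszul if and only if the homology of $\mathrm B(\mathcal O)(n)$ is concentrated in degree $n-1$ for every $n$ [LV12, Section 7.4].

For $\mathsf{As}(Q)$, composing all the decorations of a tree gives a basis element $x$, and the differential preserves $x$. The bar complex is therefore a direct sum of subcomplexes $\mathrm B_x$. We apply the Euler characteristic argument of Ginzburg and Kapranov [GK94] to one summand.

**Proposition 3.1.1.** *Let $\omega\in\mathsf{As}(\Lambda)(5)$ be the corolla labeled $\Lambda$. Then $H_3(\mathrm B_\omega)\ne0$.*

*Proof.* Fix a Schröder tree with five leaves and $j$ internal nodes. Its total number of decorations is a product of dimensions from (3). The composite of a decoration differs from $\omega$ in exactly two disjoint cases.

- The composite is a corolla with a principal label. This happens when all decorations are corollas, with labels all in $\{\uparrow a,\uparrow b\}$ or all in $\{\uparrow c,\uparrow b\}$. There are $2^{j+1}-1$ such decorations.
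- The composite is an alternating tree. No contraction then occurs, so there are two such decorations for each binary tree refining the given shape.

The $45$ shapes give the following counts. The last four columns are counts for a single shape.

| Arities of the nodes | Shapes | Decorations | Principal | Alternating | Equal to $\omega$ |
|---|---|---|---|---|---|
| $5$ | 1 | 32 | 3 | 28 | 1 |
| $4,2$ | 6 | 42 | 7 | 10 | 25 |
| $3,3$ | 3 | 49 | 7 | 8 | 34 |
| $3,2,2$ | 21 | 63 | 15 | 4 | 44 |
| $2,2,2,2$ | 14 | 81 | 31 | 2 | 48 |

In degrees $1,2,3,4$, the complex $\mathrm B_\omega$ thus has dimensions $1,252,924,672$. Its Euler characteristic is
$$-1+252-924+672=-1,$$
so it has homology in some odd degree. The differential from degree $2$ to degree $1$ sends each decorated tree to $\pm\omega$. Hence $H_1=0$ and $H_3\ne0$. ∎

### 3.2. The general case

**Lemma 3.2.1.** *If $\Lambda$ is an induced subposet of $Q$, the morphism $\iota:\mathsf{As}(\Lambda)\to\mathsf{As}(Q)$ defined by $\iota(\star_x)=\star_x$ has a left inverse.*

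*Proof.* For $q\in Q$, let $S(q):=\{x\in\{a,c\}:x\le q\}$. Define $\rho(\star_q)$ to be $0$, $\star_a$, $\star_c$, or $\star_b$ according as $S(q)$ is $\emptyset$, $\{a\}$, $\{c\}$, or $\{a,c\}$.

Consider a relation (1) involving $q\le q'$, so that $S(q)\subseteq S(q')$. If $S(q)$ is empty, both sides are sent to zero. Otherwise its image is a relation (1) of $\mathsf{As}(\Lambda)$. Thus $\rho$ extends to a morphism, and $\rho\iota$ fixes the generators. ∎

**Theorem 3.2.2.** *The operad $\mathsf{As}(Q)$ is Koszul if and only if $Q$ is a forest. Moreover, $\dim H_3(\mathrm B(\mathsf{As}(Q))(5))$ is at least the number of unordered pairs of incomparable linked elements of $Q$.*

*Proof.* Such a pair $\{a,c\}$, together with a common upper bound, forms a copy of $\Lambda$. By Lemma 3.2.1, the corresponding morphism $\iota$ is injective on bar homology.

The element $\omega$ is represented by a triangulation spelling $acc$, so $\iota(\omega)$ is the corolla $x$ of arity $5$ labeled $\uparrow\{a,c\}$. Since $\iota$ sends basis elements to basis elements, it maps $\mathrm B_\omega$ into $\mathrm B_x$. Proposition 3.1.1 gives $H_3(\mathrm B_x)\ne0$. Distinct pairs give distinct summands, which proves the bound.

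A nonforest has at least one such pair, so its operad is not Koszul. The converse is Theorem 1.2.1(1). ∎

This solves the second open problem. In particular, when $Q$ is not a forest, no choice of generators gives $\mathsf{As}(Q)$ a quadratic Gröbner basis.

## 4. Isomorphisms and Koszul duality

An isomorphism of operads need not preserve the generators $\star_a$. We therefore work with invariants that do not refer to a basis.

### 4.1. Isomorphisms between poset associative operads

#### Associative subspaces

A subspace $W\subseteq\mathcal O(2)$ is *associative* if $x\circ_1y=x\circ_2y$ for all $x,y\in W$. An *atom* of $W$ is a line $\mathbb Kx\subseteq W$ such that $\dim(x\circ_1W)=1$.

Let $\widehat Q$ be $Q$ with a new least element $\hat0$, and put $\star_{\hat0}:=0$ and $\tau_{\hat0}:=0$. For an edge $e=(a\lessdot b)$ of the Hasse diagram of $\widehat Q$, set
$$\delta_e:=\star_b-\star_a.$$
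We identify a maximal chain $C$ of $\widehat Q$ with its set of edges. The $\delta_e$ with $e\in C$ form a basis of the space $V_C$ spanned by the generators lying on $C$.

The next lemma builds on two observations of [Gir17]. These differences simplify the presentation for a total order, and associative elements are supported on chains.

**Lemma 4.1.1.** *Let $Q$ be a poset.*

1. *The space of relations of $\mathsf{As}(Q)$ is spanned by the elements $\delta_e\circ_1\delta_e-\delta_e\circ_2\delta_e$, together with the $\delta_e\circ_i\delta_f$ where $e\ne f$ lie on a common maximal chain.*
2. *The maximal associative subspaces of $\mathsf{As}(Q)(2)$ are the $V_C$. The atoms of $V_C$ are the lines $\mathbb K\delta_e$, $e\in C$.*

*Proof.* Let $e=(a\lessdot b)$ and $f$ lie on $C$. Taking differences in (1) gives
$$\delta_e\circ_i\delta_e=\tau_b-\tau_a,\qquad\delta_e\circ_i\delta_f=0\quad(f\ne e).\tag{4}$$
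Conversely, each generator on $C$ is the sum of the $\delta_e$ below it on $C$. Expanding these sums recovers (1) from the listed relations. This proves the first statement.

The basis of $\mathsf{As}(Q)(3)$ shows that $x\circ_1y=x\circ_2y$ exactly when every index in the support of $x$ is comparable with every index in the support of $y$. A subspace is thus associative exactly when it lies in some $V_C$.

The differences $\tau_b-\tau_a$ along $C$ are linearly independent. For $x=\sum_{e\in C}\lambda_e\delta_e$, equation (4) therefore shows that $\dim(x\circ_1V_C)$ is the number of nonzero $\lambda_e$. ∎

#### The criterion

We use the theorem of Brylawski and Lucas on unique representability [BL76], [Oxl11, Section 6.6]. It says that two spanning families of vectors representing the same binary matroid over a field differ by a linear isomorphism and by rescaling of the individual vectors. Cycle matroids of graphs are binary.

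**Theorem 4.1.2.** *For posets $P$ and $Q$, we have $\mathsf{As}(P)\simeq\mathsf{As}(Q)$ if and only if there is a bijection between the edges of the Hasse diagrams of $\widehat P$ and $\widehat Q$ which induces bijections both on maximal chains and on edge sets of undirected cycles.*

*Proof.* The $\delta_e$ are the columns of the oriented incidence matrix of the Hasse diagram, with the row of $\hat0$ removed. They therefore span the space of generators and represent the cycle matroid of the diagram. In particular, no two are proportional.

An isomorphism of operads preserves maximal associative subspaces and their atoms. By Lemma 4.1.1(2), it induces a bijection on edges under which maximal chains correspond. Being linear, it also preserves minimal dependent sets, which are the cycles.

Conversely, let $\sigma$ be such a bijection. Unique representability gives a linear isomorphism $\mathsf{As}(P)(2)\to\mathsf{As}(Q)(2)$ sending each $\delta_e$ to a nonzero multiple of $\delta_{\sigma(e)}$. By Lemma 4.1.1(1), it identifies the two spaces of relations. ∎

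For example, if $\widehat P$ is $\widehat Q$ turned upside down, then $\mathsf{As}(P)\simeq\mathsf{As}(Q)$. The four-element diamond and the poset obtained by adding a new greatest element to $\Lambda$ thus give isomorphic operads, although they are not isomorphic posets.

#### Forests

Let $\Gamma(\mathcal O)$ be the graph whose vertices are the atoms of the maximal associative subspaces of $\mathcal O(2)$. Two vertices are adjacent if they are atoms of a common such subspace.

**Lemma 4.1.3.** *If $Q$ is a forest, then $\Gamma(\mathsf{As}(Q))$ is its comparability graph and $\Gamma(\mathsf{As}(Q)^!)$ is the complement of that graph. Forests with isomorphic comparability graphs are isomorphic.*

*Proof.* For a forest, the edges of $\widehat Q$ correspond bijectively to their upper ends. The first claim follows from Lemma 4.1.1(2).

By Theorem 1.2.1(2), a basis of $\mathsf{As}(Q)^!(3)$ consists of the $y_a\circ_1y_a$ and of the $y_a\circ_iy_b$ with $a,b$ distinct and comparable. The argument of Lemma 4.1.1(2) shows that the maximal associative subspaces are spanned by the $y_a$ indexed by maximal antichains, and that their atoms are the corresponding lines $\mathbb Ky_a$. This proves the second claim.

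The components of the comparability graph are the trees of the forest. In a component, the root is adjacent to every other vertex. Deleting any vertex with this property gives the same graph up to isomorphism. The last claim follows by induction. ∎

### 4.2. Classification of dual pairs

#### A quadratic algebra

For a binary quadratic operad $\mathcal O$, let $L(\mathcal O)$ be the quotient of the tensor algebra on $\mathcal O(2)$ by the ideal generated by the kernel of
$$\circ_1:\mathcal O(2)\otimes\mathcal O(2)\to\mathcal O(3).$$
The dimensions $\ell_n(\mathcal O)$ of its homogeneous components are isomorphism invariants of $\mathcal O$.

For $x\in Q$, let $\mathrm{com}(x)$ be the number of elements comparable with $x$, including $x$. Let $\mathrm{inc}(x)$ be the number of elements equal to or incomparable with $x$. Then $\mathrm{com}(x)+\mathrm{inc}(x)=\#Q+1$.

**Lemma 4.2.1.** *For every poset $Q$,*
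$$\ell_2(\mathsf{As}(Q)^!)=\sum_{x\in Q}\mathrm{com}(x),\qquad\ell_3(\mathsf{As}(Q)^!)=\sum_{x\in Q}\mathrm{com}(x)^2,$$
$$\ell_2(\mathsf{As}(Q))=\sum_{x\in Q}\mathrm{inc}(x),\qquad\ell_3(\mathsf{As}(Q))\le\sum_{x\in Q}\mathrm{inc}(x)^2.$$
*The inequality is strict if $Q$ is not a forest.*

*Proof.* We write tensors of generators as words on $Q$. The $\circ_1$-components of the relations of $\mathsf{As}(Q)$ span the same space as the words $xy$ with $x,y$ comparable. The kernel of $\circ_1$ in the Koszul dual is the annihilator of this space, so it is spanned by the words $xy$ with $x,y$ incomparable. Hence $L(\mathsf{As}(Q)^!)$ has as a basis the words whose consecutive letters are comparable. Counting these by their second letter gives the first two formulas.

The third formula follows from the basis of $\mathsf{As}(Q)(3)$.

In $L(\mathsf{As}(Q))$ we have $xy=yx=xx$ whenever $x<y$. Replacing $y$ by $x$ in such a factor lowers a letter, so repeated replacement terminates. The component of degree $3$ is therefore spanned by the $\sum_x\mathrm{inc}(x)^2$ words whose consecutive letters are equal or incomparable. If $Q$ contains $\Lambda$, then
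$$aac=abc=acc,$$
so two distinct words of this spanning family coincide. ∎

#### The duality theorem

**Theorem 4.2.2.** *Let $P$ and $Q$ be arbitrary posets. Then $\mathsf{As}(Q)^!\simeq\mathsf{As}(P)$ if and only if $Q$ is a thin forest and $P\simeq Q^\perp$.*

*Proof.* Sufficiency is Theorem 1.2.1(3). Suppose that $\mathsf{As}(Q)^!\simeq\mathsf{As}(P)$. Then also $\mathsf{As}(P)^!\simeq\mathsf{As}(Q)$, and $P$ and $Q$ have the same cardinality $m$.

Apply Lemma 4.2.1 to both isomorphisms and add the results. With all sums taken over the disjoint union of the sets $P$ and $Q$, we obtain
$$\sum_x\mathrm{com}(x)=\sum_x\mathrm{inc}(x),\qquad\sum_x\mathrm{com}(x)^2\le\sum_x\mathrm{inc}(x)^2.$$
The inequality is strict unless both posets are forests. However,
$$\sum_x\big(\mathrm{com}(x)^2-\mathrm{inc}(x)^2\big)=(m+1)\sum_x\big(\mathrm{com}(x)-\mathrm{inc}(x)\big)=0.$$
So $P$ and $Q$ are forests. By Lemma 4.1.3, the comparability graph of $P$ is isomorphic to the complement of that of $Q$.

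Assume that $Q$ is not thin. Then $P$ contains disjoint incomparable pairs $\{p,p'\}$ and $\{q,q'\}$ such that each element of one pair is comparable with both elements of the other. In a forest, an element comparable with two incomparable elements lies below both. This gives $p<q$ and $q<p$, a contradiction.

Thus $Q$ is thin. The forests $P$ and $Q^\perp$ have isomorphic comparability graphs, so $P\simeq Q^\perp$ by Lemma 4.1.3. ∎

## Concluding remarks

The forest hypothesis is unnecessary for realizing $\mathsf{As}(Q)$, while it is exactly the condition for Koszulity. The thin forests are exactly the posets whose operad has a Koszul dual in the same family.

We have not determined a basis of $\mathsf{As}(Q)^!$ when $Q$ is not a forest. Theorem 4.2.2 shows that this operad is never poset associative, and by Theorem 3.2.2 the inversion formula for Koszul operads is not available to compute its dimensions. We have also not computed the full bar homology. Its decomposition by reduced filter trees may help with both questions.

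## References

[BL76] T. Brylawski and D. Lucas. Uniquely representable combinatorial geometries. In *Teorie Combinatorie* (Rome, 1973), Accademia Nazionale dei Lincei, 83–104, 1976.

[Foi21] L. Foissy. Generalized associative algebras. arXiv:2104.00908, 2021.

[Gir16] S. Giraudo. Operads from posets and Koszul duality. *Eur. J. Combin.*, 56:1–32, 2016. arXiv:1504.04529.

[Gir17] S. Giraudo. *Operads in algebraic combinatorics*. Habilitation thesis, Université Paris-Est Marne-la-Vallée, 2017. arXiv:1712.03782.

[GK94] V. Ginzburg and M. Kapranov. Koszul duality for operads. *Duke Math. J.*, 76(1):203–272, 1994.

[Lau25] P. Laubie. On Hilbert series of Koszul operads and a classification result for set-operads. arXiv:2509.14419, 2025.

[LV12] J.-L. Loday and B. Vallette. *Algebraic Operads*. Grundlehren der mathematischen Wissenschaften 346, Springer, 2012.

[New42] M. H. A. Newman. On theories with a combinatorial definition of "equivalence". *Ann. Math.*, 43(2):223–243, 1942.

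[Oxl11] J. Oxley. *Matroid Theory*. Second edition, Oxford University Press, 2011.

[Sta99] R. P. Stanley. *Enumerative Combinatorics*, volume 2. Cambridge University Press, 1999.
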